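\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newdefinition{rem}{Remark}
\newdefinition{defi}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\begin{frontmatter}
\title{Meromorphic and real-analytic non-integrability of the Riemann liquid ellipsoid for all values of the momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a self-gravitating ellipsoid of homogeneous liquid with arbitrary angular momentum and circulation. For every value of these momenta, we prove that the reduced system is not Liouville integrable, either with meromorphic first integrals on a fixed complex energy level, or with real-analytic first integrals on the real phase space. For rotation about a principal axis, there is no additional first integral of either kind. Earlier proofs covered only zero momenta and complex meromorphic integrals.
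\end{abstract}
\end{frontmatter}

\section{Introduction}

In the problem of Dirichlet and Riemann \cite{Rie}, the liquid fills the image of a ball under a matrix $Q(t)\in SL_3(\R)$. The semi-axes $a_1,a_2,a_3$ satisfy $a_1a_2a_3=1$, and the Lagrangian is
$$\tfrac12\operatorname{tr}(\dot Q\dot Q^T)+\alpha J(a),\qquad J(a)=\int_0^\infty\frac{d\lambda}{\sqrt{(\lambda+a_1^2)(\lambda+a_2^2)(\lambda+a_3^2)}},$$
where $\alpha>0$ measures gravitation. Reduction by $SO(3)\times SO(3)$ gives the Hamiltonian (see \cite{BKM,FL})
\begin{equation}\label{H}
H=\tfrac12|p|^2+\frac14\sum_{(i,j,k)}\left(\frac{(M_i+C_i)^2}{(a_j-a_k)^2}+\frac{(M_i-C_i)^2}{(a_j+a_k)^2}\right)-\alpha J(a).
\end{equation}
The sum is over cyclic permutations, and $|p|^2$ is dual to the metric $\sum da_i^2$ on the surface $a_1a_2a_3=1$. The angular momentum $M$ and the circulation $C$ carry the Lie--Poisson bracket of $so(3)\oplus so(3)$. We fix the Casimirs $M\cdot M=m^2$ and $C\cdot C=c^2$. The number $n$ of degrees of freedom is then $4$ if $mc\ne0$, $3$ if exactly one of $m,c$ vanishes, and $2$ if both do.

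The symplectic submanifold $N=\{M=(m,0,0),\ C=(c,0,0)\}$ is invariant. It describes rotation about a principal axis, with two degrees of freedom and Hamiltonian
\begin{equation}\label{HN}
H_N=\tfrac12|p|^2+\frac{(m+c)^2}{4(a_2-a_3)^2}+\frac{(m-c)^2}{4(a_2+a_3)^2}-\alpha J(a).
\end{equation}

Borisov, Kilin and Mamaev \cite{BKM} conjectured non-integrability in the general case and supported this numerically. The proofs we know of all assume $m=c=0$ and concern functions meromorphic on a complex phase space. Ziglin \cite{Z10} treated $\alpha=0$. Combot \cite{Com} treated $\alpha\neq0$ on every energy level, and asked about the remaining values of the momenta. Our two main theorems remove these two restrictions. The phase spaces are described in Section 2.

\begin{thm}\label{thmC}
Let $\alpha\in\C^*$ and $m,c,h\in\C$.
\begin{itemize}
\item[(a)] Every meromorphic first integral of $H_N$ on the level $H_N=h$ is constant.
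\item[(b)] On the level $H=h$, the system \eqref{H} does not have $n-1$ independent meromorphic first integrals in involution.
\end{itemize}
\end{thm}

\begin{thm}\label{thmR}
Let $\alpha>0$, $m,c\in\R$ and $h_0>0$.
\begin{itemize}
\item[(a)] On the real domain $|H_N|<h_0$, there is no real-analytic, or even real-meromorphic, first integral of $H_N$ independent of $H_N$.
\item[(b)] On the real domain $|H|<h_0$, the system \eqref{H} is not Liouville integrable with real-meromorphic first integrals. The same holds for the unreduced system on $T^*SL_3(\R)$.
\end{itemize}
\end{thm}

Two difficulties are new. For general $m,c$, the spheroidal solutions used in \cite{Com} disappear, so there is no explicit family of orbits along which to linearize. Moreover, a real-analytic integral extends only to an unknown thin complex neighbourhood of the real domain, which need not contain the loops used for monodromy. The proof is organized as follows.
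\begin{itemize}
\item We find two limit systems in which spheroidal solutions reappear. One lives on distant sheets of $J$; the idea of using these sheets is due to Combot, who applied it to a linear equation. The other describes very large flat ellipsoids. Both monodromy groups are studied by hand.
\item We show that Ziglin's monodromy obstruction \cite{Z82} survives perturbations that destroy the particular solution. The mechanism is the classical one of transverse separatrices \cite{Mos}, used in the complex domain in \cite{Z81}. This gives Theorem \ref{thmC}(a).
\item We write the conservation of a real integral along orbits of small negative energy, and continue this identity around zero in the \emph{energy}. This gives Theorem \ref{thmR}(a). Real non-integrability has been obtained for other systems from monodromy by Ziglin \cite{Z24}, and from a blow-up by Shibayama \cite{Shi}.
\item We pass from $N$ to the full system with a version of Ziglin's lemma on initial forms \cite{Z82}.
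\end{itemize}

\section{The phase manifold}

Let
$$S=\Big\{a\in\C^3:\ a_1a_2a_3=1,\ \ a_i^2\neq a_j^2\ (i\ne j),\ \ \textstyle\sum a_i^{-2}\neq0\Big\}.$$
The last condition says that the metric is non-degenerate. The function $J$ continues along every path in $S$, and the germs so obtained form a connected covering $\tilde S$. Put $\mathcal O_m=\{M\in\C^3:M\cdot M=m^2\}$ for $m\neq0$, and $\mathcal O_0=\{0\}$.

\begin{defi}
The complex phase manifold is $\M=T^*\tilde S\times\mathcal O_m\times\mathcal O_c$. The energy levels in Theorem \ref{thmC} are
$$Z_h=\{H=h,\ |p|^2\neq0\}\subset\M,\qquad D_h=Z_h\cap N .$$
The real phase manifold $\M_\R$ is defined in the same way, with real momenta, over the chamber $a_1>a_2>a_3>0$ if $(m,c)\ne(0,0)$, and over $a_1,a_2,a_3>0$ if $m=c=0$. We write $N_\R$ for the real form of $N$.
\end{defi}

The manifolds $Z_h$ and $D_h$ are connected, because each fibres in smooth conics over the complement of a hypersurface in a connected manifold. Nothing is assumed about first integrals near the sets we have removed.

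A real-meromorphic function is locally a quotient of real-analytic functions. A first integral is a function annihilated by the Hamiltonian field. Independence means independence of the differentials on a dense open set. First integrals on a level are in involution if the brackets of their local extensions vanish on that level. Liouville integrability means that $H$ belongs to a family of independent first integrals in involution, as many as there are degrees of freedom.

We use the coordinates $a_1=u+w$, $a_2=u-w$, $a_3=(u^2-w^2)^{-1}$. Put $\Delta(t)=\sqrt{(t^2+a_1^2-a_3^2)(t^2+a_2^2-a_3^2)}$. Near $(u,w)=(2,0)$, the substitution $\lambda=t^2-a_3^2$ gives
\begin{equation}\label{Jom}
J=2\int_{a_3}^\infty\frac{dt}{\Delta}=\pi\omega-2\int_0^{a_3}\frac{dt}{\Delta},\qquad\text{where }\ \omega=\frac2\pi\int_0^\infty\frac{dt}{\Delta}.
\end{equation}
Treating $u,w,a_3$ as independent, setting $A=u^2-a_3^2$ and expanding under the integral sign, we get
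\begin{equation}\label{omexp}
\omega=A^{-1/2}+\Big(\tfrac34u^2A^{-5/2}-\tfrac12A^{-3/2}\Big)w^2+O(w^4).
\end{equation}
Let $B=\{u\in\C:\ u(u^6-1)(u^6+2)\neq0\}$.

\begin{lem}\label{branches}
The functions $J,\omega$ of $(u,w)$ continue holomorphically along every path in $B\times\{0\}$. A closed path acts by $J\mapsto J+2\pi l\omega$, $\omega\mapsto\pm\omega$ with $l\in\mathbb Z$, and infinitely many values of $l$ occur.
\end{lem}

\begin{proof}
Along a given path and for small $w$, the four zeros of $\Delta^2$ lie in two small discs centred at $\pm i\sqrt A$. These discs are disjoint since $A\neq0$, and they avoid $t=a_3$ since $a_3^2+A=u^2\ne0$. Outside them, $1/\Delta$ is single valued and equivalent to $t^{-2}$ at infinity. The integral of $2\,dt/\Delta$ around either disc is $\pm2\pi\omega$. Deforming the contour of integration gives the continuation and the form of the action. Finally, on $w=0$ we have $J/\omega=2\arccos(u^{-3})$, which has infinitely many determinations.
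\end{proof}

\begin{rem}
With $q_1=a_1^2-a_2^2$, $q_2=2a_1a_2$ and $r=a_1^2+a_2^2$, the kinetic energy is $2r\big(p_1^2+q_2^4p_2^2/(q_2^4+16r)\big)$. The arXiv version of \cite{Com} has $q_2^4+r$ in the denominator, which changes the weight of $\dot a_3^2$. The proof of Theorem \ref{thmR}(a) applies to that normalization as well, since $\dot a_3^2$ only enters a remainder. The variational equation printed there also omits the kinetic contribution to $\partial_{q_1}^2H$, so it should not be compared with \eqref{NVE1}. We use no computation from \cite{Com}.
\end{rem}

\section{Variational equations}

\subsection{The limit system on distant sheets}

On the sheet $J+2\pi l\omega$, divide $H_N$ by $2\pi l\alpha$ and the momenta by a square root of this number. As $|l|\to\infty$, the level $H_N=h$ tends to the zero level of
$$H_\infty=\tfrac12|p|^2-\omega .$$
The convergence is uniform near compact paths in $B\times\{0\}$, since the centrifugal terms of \eqref{HN} are regular there. The limit system is symmetric under $w\mapsto-w$, so it has the zero-energy orbit
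$$\Gamma:\qquad w=0,\qquad \dot u^2=\frac{A^{-1/2}}{1+2u^{-6}}=\frac{u^8}{(u^6+2)\sqrt{u^6-1}}.$$

\begin{lem}
In the variables $z=u^6$ and $X=uw$, the normal variational equation along $\Gamma$ is
\begin{equation}\label{NVE1}
X''+\Big(\frac7{6z}-\frac1{4(z-1)}-\frac1{2(z+2)}\Big)X'+\frac{z-2}{16z(z-1)^2}X=0 .
\end{equation}
\end{lem}

\begin{proof}
With a Lagrange multiplier $\Lambda$, the equations are $\ddot a_i=\partial_{a_i}\omega+\Lambda/a_i$. By \eqref{omexp}, to first order in $w$,
$$\ddot u=-\tfrac12uA^{-3/2}+\frac\Lambda u,\qquad \ddot w=\Big(\tfrac34u^2A^{-5/2}-\tfrac12A^{-3/2}-\frac\Lambda{u^2}\Big)w .$$
Eliminating $\Lambda$ gives
$$\ddot X-2\frac{\dot u}u\dot X+2\frac{\dot u^2}{u^2}X=\Big(\tfrac34u^2A^{-5/2}-A^{-3/2}\Big)X .$$
On $\Gamma$ we have
$$\frac{u^2}A=\frac z{z-1},\qquad \frac{A^{-1/2}}{\dot u^2}=\frac{z+2}z,\qquad \ell:=\frac{u\ddot u}{\dot u^2}=4-\frac{3z}{2(z-1)}-\frac{3z}{z+2}.$$
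Multiply the equation by $u^2/\dot u^2$ and put $\vartheta=u\,\partial_u=6z\,\partial_z$. It becomes
$$\vartheta^2X+(\ell-3)\vartheta X+\frac{9z(z-2)}{4(z-1)^2}X=0,$$
which is \eqref{NVE1}.
\end{proof}

\subsection{The limit system at infinity}

In this subsection $\alpha>0$ and $m,c$ are real. We take $u$ large and $w$ bounded. Remainders $O(\cdot)$ are holomorphic in $1/u$ and the other variables, and real for real arguments. By \eqref{Jom} and \eqref{omexp},
$$J/\pi=u^{-1}+\tfrac14w^2u^{-3}+O(u^{-4}).$$
The centrifugal terms of \eqref{HN} add up to $\frac12(m^2+c^2)(u^{-2}+2wu^{-3})+O(u^{-4})$. Put
$$\beta=\frac{m^2+c^2}{2\pi\alpha},\qquad y=w-4\beta .$$
Dividing $H_N$ by $\pi\alpha$ and the momenta by $\sqrt{2\pi\alpha}$, we obtain for $|y|\le1$
\begin{equation}\label{K}
K=\frac{p_u^2+p_y^2}2+u^{-6}q(p_u,p_y)-\frac1u+\frac\beta{u^2}+\frac{16\beta^2-y^2}{4u^3}+O(u^{-4}),
\end{equation}
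where $q$ is a quadratic form with coefficients holomorphic in $(1/u,y)$. The shift by $4\beta$ has removed the term linear in $w$ at order $u^{-3}$.

On the level $K=-\eps$, set $v=up_y/p_u$ and $Y=(y,v)$. For $|y|,|v|\le1$, $|\eps u|\le\frac34$ and $|u|$ large, we have $p_u^2=\frac2u(1-\eps u+O(1/u))$ and
$$\dot u=p_u\big(1+O(u^{-6})\big),\qquad \dot y=p_u\big(v/u+O(u^{-6})\big),$$
$$\dot p_u=-u^{-2}+O(u^{-3}),\qquad \dot p_y=\tfrac12yu^{-3}+O(u^{-4}).$$
The remainders depend on $p_u$ only through $p_u^2$. Since $u\,dv/du=v+(u^2\dot p_y-uv\dot p_u)/(p_u\dot u)$, we get
\begin{equation}\label{red}
u\frac{dY}{du}=\mathcal A(\eps u)Y+\frac1uE\Big(\frac1u,\eps u,Y\Big),\qquad
\mathcal A(\rho)=\begin{pmatrix}0&1\\ \frac1{4(1-\rho)}&1+\frac1{2(1-\rho)}\end{pmatrix},
\end{equation}
with $E$ holomorphic, bounded, and real for real arguments. \emph{The same equation holds for both signs of $p_u$.} The eigenvalues of $\mathcal A(0)$ are $-\nu$ and $\frac32+\nu$, where
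$$\nu=\frac{\sqrt{13}-3}4\in(0,1).$$
In the variable $\rho=\eps u$, equation \eqref{red} is holomorphic in $\eps$. At $\eps=0$ it reduces to $v=\rho y'$ and the hypergeometric equation
\begin{equation}\label{NVE2}
4\rho^2(1-\rho)y''-2\rho y'-y=0 .
\end{equation}

\subsection{Monodromy}

A \emph{hyperbolic pair} is a pair of matrices in $SL_2(\C)$ with no eigenvalue of modulus one and no common eigenvector.

\begin{lem}\label{mono}
For each of the equations \eqref{NVE1} and \eqref{NVE2}, every term of the derived series of the monodromy group contains a hyperbolic pair.
\end{lem}

\begin{proof}
A group of M\"obius transformations is non-elementary if it has no finite orbit in the Riemann sphere or in hyperbolic space $\mathbb H^3$. Such a group contains two loxodromic elements with no common fixed point \cite[Theorem 5.1.3]{Bea}. High powers of these generate a Schottky group. It is free, its non-trivial elements are loxodromic, and its non-commuting elements have no common fixed point. Every term of its derived series is non-abelian, and commutators have determinant one. So it suffices to show that both projective monodromy groups are non-elementary.

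\emph{Equation \eqref{NVE2}.} The exponents are $(3\pm\sqrt{13})/4$ at $0$, then $0,\frac12$ at $1$, and $0,-1$ at $\infty$. A common eigenvector of the monodromy would give a choice of one exponent at each point with integer sum, which is impossible. There is no solution $\rho+b_0+b_1\rho^{-1}+\cdots$, because substitution leaves the term $-3\rho$. So the monodromy at $\infty$ is parabolic. The only finite orbit of a parabolic element is its fixed point, so the group is non-elementary.

\emph{Equation \eqref{NVE1}.} The exponents at $0,-2,1,\infty$ are respectively
$$\{0,-\tfrac16\},\qquad\{0,\tfrac32\},\qquad\tfrac{5\pm\sqrt{29}}8,\qquad\tfrac{-7\pm\sqrt{13}}{24}.$$
No choice has integer sum, so the group is irreducible. The local monodromies at $1$ and $\infty$ have infinite projective order. A finite orbit on the sphere would therefore consist of at most two points, each fixed by both. The monodromy at $0$ has projective order $6$, so it cannot exchange two points, and it would fix them too. This contradicts irreducibility.

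Suppose there is a finite orbit in $\mathbb H^3$, and hence a fixed point. As the exponents are real, the monodromy then preserves a positive definite Hermitian form. So the sum $\phi$ of the squared moduli of the solutions in some basis is single valued. At $z=0$ and at $z=-2$ the local monodromy has distinct eigenvalues. Near each of these points, $\phi$ is thus a combination, with positive coefficients, of the squared moduli of the two Frobenius solutions.

We work on the interval $s=-z\in(0,2)$, with primes now denoting $d/ds$. The equation reads $(PX')'=-P\kappa X$, where
$$P=\frac{s^{7/6}}{(1+s)^{1/4}(2-s)^{1/2}},\qquad 0<\kappa=\frac{s+2}{16s(1+s)^2}\le\frac1{8s}.$$
The Frobenius solutions at $s=2$ are $1+O((2-s)^2)$ and $O((2-s)^{3/2})$. Hence $P\phi'\to0$ as $s\to2$.

The Frobenius solutions at $s=0$ are $X_\sigma=s^\sigma E_\sigma$ with $\sigma\in\{0,-\frac16\}$ and $E_\sigma(0)=1$. They satisfy $\mathcal LE_\sigma=0$, where
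$$\mathcal L=\partial_s^2+\Big(\frac{7/6+2\sigma}s+b\Big)\partial_s+\kappa+\frac{\sigma b}s,\qquad b=\frac{3s}{4(1+s)(2-s)}>0 .$$
We have $\mathcal L(3-s)\le-\frac5{6s}+\frac3{8s}<0$. The Wronskian $s^{2\sigma}P\,\big((3-s)E_\sigma'+E_\sigma\big)$ vanishes at $0$ and has derivative $-s^{2\sigma}PE_\sigma\,\mathcal L(3-s)$, which is positive as long as $E_\sigma>0$. So $E_\sigma/(3-s)$ increases, and $E_\sigma\ge\frac13$ on $(0,2)$.

It follows that $PX_\sigma'$ is strictly decreasing, and its limit at $0$ is $\le0$. Both products $X_\sigma PX_\sigma'$ therefore stay below a negative constant as $s\to2$. The same is then true of $P\phi'$, a contradiction.
\end{proof}

\section{Non-integrability}

\subsection{A criterion stable under perturbation}

\begin{lem}\label{stable}
Let $U\subset\mathbb B$ be balls centred at $0\in\C^2$. Let $f_l,g_l:U\to\mathbb B$ be holomorphic maps converging uniformly to $f,g$. Assume that $f(0)=g(0)=0$ and that $Df(0),Dg(0)$ is a hyperbolic pair. Then for all large $l$, every meromorphic function $I$ on $\mathbb B$ with $I\circ f_l=I\circ g_l=I$ on $U$ is constant.
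\end{lem}

The maps $f_l$ and $g_l$ need not have a common fixed point.

\begin{proof}
Fix a small bidisc in $U$, centred at $0$ and adapted to the eigenlines of $Df(0)$. For large $l$, the maps $f_l,g_l$ have saddle fixed points near $0$. Their local stable and unstable manifolds are complex discs, $C^1$-close to those of $f,g$. So the unstable disc $\mathcal C$ of $g_l$ meets the stable disc $W^s$ of $f_l$ transversally, at a point $x$ near $0$. Moreover, $T_x\mathcal C$ is not parallel to an eigenline of $f_l$ at its fixed point.

Suppose $I$ is not constant. Its indeterminacy points are isolated, so it induces a holomorphic map $\mathcal C\to\mathbb P^1$. This map is invariant under the contraction $g_l^{-1}$, hence constant. Thus $\mathcal C$ lies in a level curve $\mathcal Z$ of $I$, which is an analytic curve in $\mathbb B$, invariant under $f_l$.

We apply the inclination lemma \cite[Chapter 2, \S7]{PM}. For large $j$, the local piece $\mathcal C_j$ of $f_l^j(\mathcal C)$ through $f_l^j(x)$ is a graph across the bidisc, and these graphs converge to the unstable disc of $f_l$. They all lie in $\mathcal Z$, and they are pairwise distinct. Indeed, if $x$ is not fixed they meet $W^s$ at distinct points, and if $x$ is fixed they have distinct tangents at $x$. So the part of $\mathcal Z$ in the bidisc has infinitely many irreducible components meeting a compact set, which is impossible.
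\end{proof}

\subsection{Complex first integrals}

\begin{proof}[Proof of Theorem \ref{thmC}(a)]
The map $u\mapsto u^6$ is a cyclic covering of $\C\setminus\{0,1,-2\}$ by $B$. By Lemma \ref{branches} and the equation of $\Gamma$, the group $\pi_1(B,2)$ acts on $(J,\omega,\dot u)$ by triangular matrices. The kernel of this action therefore contains a term of the derived series of $\pi_1(\C\setminus\{0,1,-2\})$. By Lemma \ref{mono}, there are two loops in $B$ along which $J,\omega,\dot u$ are single valued, and whose monodromy matrices for \eqref{NVE1} form a hyperbolic pair.

Let $\hat B$ be the covering of $B$ defined by this kernel. Let $W\subset\hat B$ be a relatively compact connected open set containing the closed lifts of the two loops. For small $\delta$, put
$$\mathcal T=\{(u,w,\dot w):\ u\in W,\ |w|<\delta,\ |\dot w|<\delta\}.$$
Let $|l|\to\infty$ through the values given by Lemma \ref{branches}, and rescale as in Section 3.1. Solving the energy equation for $\dot u$ near its value on $\Gamma$, we identify $\mathcal T$ with a piece of the level $H_N=h$ on the sheet $J+2\pi l\omega$. This gives a locally biholomorphic map $\mathcal T\setminus\{w=0\}\to D_h$.

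The vector fields so defined on $\mathcal T$ converge uniformly to that of $H_\infty$. Hence their holonomies $f_l,g_l$ along the two loops, on the transversal $u=2$, converge on a fixed ball to the holonomies of $\Gamma$. These fix the origin, and their linear parts form a hyperbolic pair.

A first integral $I$ on $D_h$ pulls back to $\mathcal T\setminus\{w=0\}$. Where $w=0$ and $\dot w\neq0$, the flow is transverse to $\{w=0\}$, so $I$ extends meromorphically, being constant along the flow. The remaining set $\{w=\dot w=0\}$ has codimension two, so $I$ extends to $\mathcal T$ by Levi's extension theorem.

The restriction of $I$ to the transversal is invariant under $f_l$ and $g_l$. By Lemma \ref{stable}, it is constant for large $|l|$. So $I$ is constant on an open subset of the connected manifold $D_h$, hence on $D_h$.
\end{proof}

\subsection{Real first integrals}

We use the notation of Section 3.2. We follow real orbits of energy $K=-\eps$ that leave a section $u=R$, reach $u\approx1/\eps$ and come back.

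\emph{The turning point.} In \eqref{K}, put $u=\rho/\eps$, $p_u=\eps^{1/2}\varpi$, $p_y=\eps^{3/2}\eta$ and $t=\eps^{-3/2}\tau$. The resulting vector field and the energy relation involve only non-negative integer powers of $\eps$. At $\eps=0$ they are
$$\rho_{\tau\tau}=-\rho^{-2},\qquad \tfrac12\rho_\tau^2-\rho^{-1}=-1,\qquad y_{\tau\tau}=\frac y{2\rho^3}.$$
Let $T_\eps$ be the passage map from $\{\rho=\frac12,\ \varpi>0\}$ to $\{\rho=\frac12,\ \varpi<0\}$, in the coordinates $Y=(y,\rho\eta/\varpi)$. It is holomorphic in $(\eps,Y)$ near $(0,0)$. The map $T_0$ is linear. It is the monodromy of \eqref{NVE2} around $\rho=1$, because $\sqrt{1-\rho}$ is a local coordinate at the turning point and changes sign there. In particular $T_0^2=\mathrm{id}$.

Let $L_\eps$ be the holonomy of \eqref{red} along the circle $|\rho|=\frac12$, starting from $\rho=\frac12$. It is also holomorphic in $(\eps,Y)$, and $L_0$ is the monodromy of \eqref{NVE2} around $0$. Thus
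\begin{equation}\label{TL}
T_\eps(Y)=T_0Y+O(\eps),\qquad L_\eps(Y)=L_0Y+O(\eps).
\end{equation}

\emph{The descent to $u=R$.} Take $\eps=|\eps|e^{i\theta}$ on the Riemann surface of the logarithm. Start from the value $Y$ at $u=1/(2\eps)$. Continue the solution of \eqref{red} along the arc on which $\rho$ goes from $\frac12$ to $\frac12e^{i\theta}$, and then along the real segment from $u_1=1/(2|\eps|)$ down to $R$. Call the final value $\Phi_\eps(Y)$. Where it is defined, it is holomorphic in $(\log\eps,Y)$ and locally invertible in $Y$. For $\eps>0$ and $j\in\mathbb Z$,
\begin{equation}\label{shift}
\Phi_{\eps e^{2\pi ij}}=\Phi_\eps\circ L_\eps^j .
\end{equation}
Choose a Hermitian norm for which a real eigenbasis of $\mathcal A(0)$ is orthonormal, scaled so that $|y|,|v|\le\|Y\|$. Put $d=\min(1,4\beta)$ if $\beta>0$, and $d=1$ if $\beta=0$.

\begin{lem}\label{descent}
There are $R>0$ and a real point $Y_0$ with the following property. For every $\Theta>0$ and every neighbourhood $\mathcal V$ of $Y_0$ in $\C^2$, there are $\delta,\eps_0>0$ such that, if
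\begin{equation}\label{dom}
0<|\eps|<\eps_0,\qquad|\theta|<\Theta,\qquad\|Y\|<\delta|\eps|^\nu,
\end{equation}
then the solution has norm at most $d/2$ along the whole path, and $\Phi_\eps(Y)\in\mathcal V$.
\end{lem}

\begin{proof}
On the arc, \eqref{red} is an $O(\eps)$ perturbation of a linear equation, so the norm stays below $k_\Theta(\delta|\eps|^\nu+|\eps|)$ for some constant $k_\Theta$. On the segment, as long as $\|Y\|\le1$,
$$-u\frac d{du}\|Y\|\le(\nu+k_0|\eps|u)\|Y\|+\frac{k_0}u .$$
Since $|\eps|u_1=\frac12$ and $\nu<1$, Gronwall's lemma gives
\begin{equation}\label{gron}
\|Y(u)\|\le k_1\Big(\Big(\frac{u_1}u\Big)^\nu\|Y(u_1)\|+\frac1u\Big)\le k_1k_\Theta\frac{\delta+|\eps|^{1-\nu}}{u^\nu}+\frac{k_1}u ,
\end{equation}
with $k_1$ independent of $\Theta$. Fix $R$ so large that \eqref{red} holds for $|u|\geq R$ and $k_1/R<d/4$. For small $\delta,\eps_0$, the solution then exists down to $R$ and has norm at most $d/2$.

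Now let $\delta$ and $\eps$ tend to $0$. By \eqref{gron}, every sequence of such solutions has a subsequence converging locally uniformly on $[R,\infty)$. The limit solves \eqref{red} with $\eps=0$ and satisfies $\|Y(u)\|\le k_1/u$.

There is only one such solution. By Cauchy's estimates for $E$, the difference $\tilde Y$ of two of them satisfies $-u\frac d{du}\|\tilde Y\|\le(\nu+k_2/u)\|\tilde Y\|$. Hence $\|\tilde Y(R)\|=O(u^\nu\|\tilde Y(u)\|)=O(u^{\nu-1})$, and letting $u\to\infty$ gives $\tilde Y=0$. By uniqueness this solution is real. Its value $Y_0$ at $R$ has the required property.
\end{proof}

Let $x^\pm$ be the points with $u=R$, $K=0$, $Y=Y_0$ and $\pm p_u>0$. They belong to $N_\R$, because $R$ is large and $w=y+4\beta>0$ when $\beta>0$. They differ only by the sign of $p$, so they lie in the same component of the zero level.

\begin{prop}\label{realprop}
Let $h_0>0$, and let $D$ be the component of $\{|H_N|<h_0\}\subset N_\R$ containing $x^+$. Every real-meromorphic first integral on $D$ is, near $x^+$, a meromorphic function of $H_N$.
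\end{prop}

\begin{proof}
The restrictions of such an integral $I$ to the section $u=R$ near $x^\pm$ extend to complex meromorphic functions $I^\pm(\eps,Y)$. They are defined for small $|\eps|$ and for $Y$ in a ball $\mathcal V$ centred at $Y_0$. For small $\eps\neq0$, their denominators do not vanish identically in $Y$.

The matrices $T_0,L_0$ generate the monodromy group of \eqref{NVE2}. Since $T_0^2=\mathrm{id}$, its derived group is generated by the commutators $T_0^{-1}L_0^jT_0L_0^{-j}$, $j\in\mathbb Z$. By Lemma \ref{mono}, two words in these commutators form a hyperbolic pair. They involve only indices $|j|\le j_0$, for some $j_0$.

Apply Lemma \ref{descent} with $\Theta=2\pi(j_0+1)$. By \eqref{TL} and $\nu<1$, we may reduce $\delta$ and $\eps_0$ so that its conclusion holds for $T_\eps(Y)$ as well as for $Y$.

Take $\eps>0$ and $Y$ real. The orbit through the point $Y$ of the outgoing section $\rho=\frac12$ left $u=R$ at $\Phi_\eps(Y)$. It returns to $u=R$ at $\Phi_\eps(T_\eps(Y))$, since \eqref{red} governs both legs. In between it stays in $D$, because $|y|\le d/2$ along it. Therefore
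\begin{equation}\label{ident}
I^+\big(\eps,\Phi_\eps(Y)\big)=I^-\big(\eps,\Phi_\eps(T_\eps(Y))\big).
\end{equation}
Both sides are meromorphic on the connected domain \eqref{dom}, so \eqref{ident} holds on all of it. This uses $I$ only in small neighbourhoods of the real points $x^\pm$.

Fix a small $\eps>0$ and put $G^\pm=I^\pm(\eps,\cdot)\circ\Phi_\eps$. The functions $I^\pm$ and the map $T_\eps$ are single valued in $\eps$. So \eqref{ident} at $\eps e^{2\pi ij}$, together with \eqref{shift}, gives
$$G^+\circ L_\eps^j=G^-\circ L_\eps^j\circ T_\eps\qquad(|j|\le j_0).$$
The case $j=0$ reads $G^-=G^+\circ T_\eps^{-1}$. Hence $G^+$ is invariant under $T_\eps^{-1}L_\eps^jT_\eps L_\eps^{-j}$ for $|j|\le j_0$, and so under the two chosen words in these maps. By \eqref{TL}, all these identities hold on a ball $\|Y\|<\delta'\eps^\nu$, with $\delta'>0$ independent of $\eps$.

Rescale $Y=\eps^\nu\hat Y$. The balls now have fixed radii, and the errors in \eqref{TL} become $O(\eps^{1-\nu})$. As $\eps\to0$, the two words converge to linear maps forming a hyperbolic pair. By Lemma \ref{stable}, $G^+$ is constant for every small $\eps>0$. As $\Phi_\eps$ is locally invertible, $I^+(\eps,\cdot)$ is constant for these $\eps$. Thus $I^+$ depends on $\eps$ only, and the flow carries this to a neighbourhood of $x^+$.
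\end{proof}

Theorem \ref{thmR}(a) follows at once.

\subsection{The full system}

\begin{prop}\label{inherit}
Let $H$ be an analytic Hamiltonian, and $N$ an invariant symplectic submanifold of codimension $2k$ with trivial normal bundle. Assume one of the following.
\begin{itemize}
\item[(i)] The system is complex, $Z$ is an open subset of a level of $H$, and $D=Z\cap N$ is non-empty and connected, with $d(H|_N)\ne0$ on $D$. Every meromorphic first integral on $D$ is constant.
\item[(ii)] The system is real, $Z=\{|H|<h_0\}$, and $H|_N$ satisfies the conclusion of Proposition \ref{realprop} for every $h_0$, at a point $x^+$ of zero energy.
\end{itemize}
Then $Z$ does not carry $k+1$ meromorphic first integrals in involution that are independent (together with $H$, in case (ii)).
\end{prop}

\begin{proof}
In case (i), put $\mathbb K=\C$. In case (ii), let $D$ be the component of $Z\cap N$ containing $x^+$, and let $\mathbb K$ be the field of germs at $0$ of real-meromorphic functions of $H$. We allow ourselves to decrease $h_0$ finitely many times. With this convention and analytic continuation, in both cases every meromorphic first integral on $D$ belongs to $\mathbb K$.

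Let $\mathbb L$ be the field of meromorphic functions on $D$, and let $\xi$ denote linear coordinates on the normal bundle. A non-zero meromorphic function $I$ near $D$ has an order $\ord I$ along $D$, and an initial form $I^\circ\in\mathbb L(\xi)$, homogeneous of that degree in $\xi$. If $I$ is a first integral, then $I^\circ$ is annihilated by the derivation $\partial$ of $\mathbb L(\xi)$ given by the linearized flow. Suppose that $I_1,\dots,I_{k+1}$ are as in the statement.

\emph{Step 1: their initial forms are algebraically dependent over $\mathbb K$.} Take local Darboux coordinates $(x,\xi)$ with $N=\{\xi=0\}$. Invariance of $N$ gives $H=H|_N+O(\xi^2)$. In case (i), choose $x_1=H|_N$, so that $Z$ is a graph over the other coordinates, and extend each $I_i$ independently of $x_1$. The brackets of these extensions are independent of $x_1$ and vanish on $Z$, so they vanish identically.

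In both cases we have $0=\{I_i,I_j\}_x+\{I_i,I_j\}_\xi$, and the first term has order at least $\ord I_i+\ord I_j$. The terms of order $\ord I_i+\ord I_j-2$ therefore give $\{I_i^\circ,I_j^\circ\}_\xi=0$. So the differentials $d_\xi I_i^\circ$ span an isotropic space, of dimension at most $k$. By the Jacobian criterion, the $I_i^\circ$ are algebraically dependent over $\mathbb L$.

Take a relation with the least number of monomials and with one coefficient equal to $1$. Applying $\partial$ gives a shorter relation, which must be trivial. So the coefficients are first integrals on $D$, and they lie in $\mathbb K$.

\emph{Step 2: Ziglin's reduction.} In a fixed chart, extend $\ord$ to differential forms by giving $\xi_i$ and $d\xi_i$ weight one. Then $\ord dI\ge\ord I$. Let $\Omega=dI_1\wedge\dots\wedge dI_{k+1}$, multiplied by $dH$ in case (ii). Since $\Omega\ne0$,
$$\mu=\ord\Omega-\sum_i\ord I_i$$
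is a non-negative integer.

By Step 1, there is a non-zero polynomial $\mathcal P$ over $\mathbb K$, of least degree, with $\mathcal P(I^\circ)=0$. We may take it weighted homogeneous, of some weight $e$, for the weights $\ord I_i$. Say it involves the first variable. By minimality, $\partial_1\mathcal P(I^\circ)\neq0$.

Replace $I_1$ by $\tilde I_1=\mathcal P(I_1,\dots,I_{k+1})$, which has order greater than $e$. This multiplies $\Omega$ by $\partial_1\mathcal P(I)$, which has order exactly $e-\ord I_1$. The new family is again independent and in involution, and $\mu$ has become $\mu+e-\ord\tilde I_1<\mu$. After finitely many repetitions $\mu$ is negative, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmC}(b) and \ref{thmR}(b)]
In $\M$ and in $\M_\R$, the submanifold $N$ has codimension $2k$ with $k=n-2$. Its normal bundle is trivialized by $M_2,M_3$ (if $m\neq0$) and $C_2,C_3$ (if $c\ne0$). Theorem \ref{thmC}(a) gives hypothesis (i) of Proposition \ref{inherit}, and Proposition \ref{realprop} gives hypothesis (ii). So there are no $k+1=n-1$ integrals of the required kind.

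In $T^*SL_3(\R)$, take the submanifold where $Q$ is positive diagonal and $\dot Q$ is diagonal. It is invariant and symplectic, being a component of the fixed set of conjugation by the diagonal sign matrices. It carries the system \eqref{HN} with $m=c=0$, and the off-diagonal entries trivialize its normal bundle. Here $k=6$, whereas Liouville integrability requires $7$ integrals besides the energy.
\end{proof}

\section{Conclusion}

No value of the angular momentum and circulation makes the self-gravitating liquid ellipsoid Liouville integrable, in either the meromorphic or the real-analytic sense. The proofs need a particular solution only for a limit system. The real argument uses little more than the expansion \eqref{K}, so it should apply to other potentials that are asymptotically homogeneous of degree $-1$.

Some questions remain open. When $n\geq3$, we exclude a complete commuting family, but not a smaller number of additional integrals. Theorem \ref{thmR} uses analyticity in the energy at zero, so it says nothing about a single real energy level, and it does not establish the real chaotic motions observed in \cite{BKM}. Finally, both limit systems need $\alpha\ne0$, so the case of non-zero momenta without gravitation is not covered.

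\end{document}
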